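\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\title[The null cut bound in Huygens' principle]{A convexity proof of the
null cut bound in the anisotropic rheonomic Huygens' principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a wave whose velocity depends on the point, the direction and the
time, emitted by a compact submanifold of any codimension. Javaloyes,
Pend\'as-Recondo and S\'anchez proved that the cone geodesics orthogonal to
the source are strictly first-arriving during a common interval of time,
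so that the null cut function has a positive lower bound. We give a short
proof of this theorem. A competing causal curve is parametrized by the
affine parameter of the geodesic, and a Taylor inequality for the squared
Finsler metric is integrated once. No inversion of an exponential map,
convex neighborhood or result from causality theory is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The velocities of a wave in an anisotropic, time-dependent medium $N$ can be
encoded in a time-dependent Finsler metric $F$ or, equivalently, in a cone
structure $\C$ on the spacetime $\R\times N$ \cite{JS20}. Building on the
wildfire models of Richards \cite{R} and Markvorsen \cite{M16,M17},
Javaloyes, Pend\'as-Recondo and S\'anchez \cite{JPS} used this description
to compute the wavefront from an ODE, that of the cone geodesics which leave
the source $S$ orthogonally. Their key result \cite[Thm.~4.8]{JPS} states
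that, if $S$ is a compact submanifold, there is $\varepsilon>0$ such that
all these geodesics are strictly first-arriving up to time $\varepsilon$.

The usual tubular neighborhood argument is not available, because the
vectors $F$-orthogonal to $S$ form cones instead of linear spaces. For
time-independent $F$, Alves and Javaloyes \cite{AlJ} overcame this by
enclosing $S$ in a hypersurface for each normal direction. Later, Bhowmick
and Prasad \cite{BP} gave another proof in that case, based on the principal
curvatures of small backward spheres. The time-dependent proof
\cite[Lem.~4.7]{JPS} follows the first route. It constructs a smooth family
of hypersurfaces, inverts two normal exponential maps depending on
parameters, and separates the geodesics issuing from the two sides. It then
concludes by means of convex neighborhoods and a theorem of Finslerian
causality from \cite{AJ}.

Here the geodesic is compared directly with an arbitrary competitor. The
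argument rests on three observations:
\begin{enumerate}
\item If the competitor arrives early, let it wait, and then parametrize it
by the affine parameter of the geodesic. The two curves now have the same
time component, so no derivative of $F$ with respect to time has to be
estimated. Causality says just that $F^2$ is no larger on the competitor
than on the geodesic.
\item By Taylor's formula and the geodesic equation, the difference between
these values of $F^2$ is at least a total derivative plus
$a|\dot y|^2-C|y|^2$, where $y$ is the coordinate difference of the curves.
On a short interval, the last expression has positive integral unless $y=0$.
\item In a chart where $S$ is linear, orthogonality makes the total
derivative integrate to zero. Only one normal vector is involved, so the
shape of the normal cone and the codimension play no role.
\end{enumerate}

The mechanism in (2) is classical. It is the reason why short extremals
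minimize under the strengthened Legendre condition (see \cite[Ch.~5]{GF},
and \cite{CV} for a general theory in the small). Integrating a convexity
inequality against the adjoint equation is also the method of Mangasarian's
sufficiency theorem \cite{Man}. Related ideas appear in Pli\'s' work on the
convexity of reachable sets for small times \cite{Pl}, and in the frozen
metrics of \cite{M17}, which remove the time dependence by using the arrival
time of the whole wave. Our contribution is the reduction of the theorem
of \cite{JPS} to this mechanism. None of these results is used in the proof.

In \S\ref{s2} we fix the setting. The whole proof is in \S\ref{s3}
(Lem.~\ref{lem:taylor} and Thm.~\ref{th:main}). It applies to any manifold
$N$ and does not require the global hyperbolicity assumed in \cite{JPS}.
As a complement, \S\ref{s4} deduces the ODE description of the wavefront for
small times.

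\section{Preliminaries and general setting}\label{s2}

\subsection{Causal curves and cone geodesics}

\begin{conv}\label{conv}
$N$ is a smooth manifold of dimension $n\geq2$, $M=\R\times N$, and
$F=F(t,x,v)$ is a time-dependent Finsler metric on $N$. That is, $F$ is
positively one-homogeneous in $v$, it is smooth and positive for $v\neq0$,
and
\[
L:=F^2
\]
has positive definite Hessian $L_{vv}$ for $v\neq 0$. In a chart, subscripts
denote partial derivatives and $|\cdot|$ is the Euclidean norm. By
homogeneity, $L$ is $C^1$ also at $v=0$.

$\C$ is the cone structure of $G=dt^2-F^2$. Causal curves are piecewise
smooth, future-directed and parametrized by $t$. Thus, they are the curves
$\hat\alpha(t)=(t,\alpha(t))$ with $F(t,\alpha,\alpha')\leq1$. In particular,
a causal curve can always be prolonged by keeping $\alpha$ constant.
\end{conv}

The \emph{cone geodesics} of $\C$ are the lightlike geodesics of $G$, up to
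reparametrization \cite[Thm.~6.6]{JS20}; the reader may take this as their
definition. Away from $\mathrm{Span}(\partial/\partial t)$, the Lagrangian
$G$ is smooth and non-degenerate. Its geodesics $(t(\rho),x(\rho))$ are the
solutions of its Euler--Lagrange equations, which define a smooth local flow
preserving $G$. Denoting $d/d\rho$ by a dot, a future-directed lightlike
geodesic therefore satisfies
\begin{equation}\label{e:geod}
\frac{d}{d\rho}L_v=L_x,\qquad 2\ddot t=-L_t,\qquad F=\dot t>0,
\end{equation}
where all the functions are evaluated at $(t,x,\dot x)$.

\subsection{Wavemap and null cut function}

Let $S\subset N$ be a compact embedded submanifold of codimension $r$,
$1\leq r\leq n$, and put $S_0=\{0\}\times S$. Its \emph{causal future}
$J^+(S_0)$ consists of $S_0$ and the points of the causal curves starting
there. The normalized lightlike vectors orthogonal to $S_0$ form the set
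\[
\nu(S_0)=\{(1,u)\in T_{(0,s)}M:\ s\in S,\ F(0,s,u)=1,\
L_v(0,s,u)|_{T_sS}=0\},
\]
which is compact, being closed in the $F$-unit bundle over $S$. The
\emph{wavemap} $\hat f(t,\hat u)=(t,f(t,\hat u))$ is the $t$-parametrized
cone geodesic with initial velocity $\hat u\in\nu(S_0)$. The \emph{null cut
function} is
\[
c(\hat u)=\sup\{t\geq0:\hat f(t,\hat u)\in\partial J^+(S_0)\}.
\]

\begin{defi}
A causal curve $\hat\gamma(t)=(t,\gamma(t))$ starting at $S_0$ is
\emph{strictly first-arriving} on $[0,\varepsilon]$ if the following holds
for every $t_0\in[0,\varepsilon]$: whenever a causal curve $\hat\alpha$
starting at $S_0$ satisfies $\alpha(t_1)=\gamma(t_0)$ with $t_1\leq t_0$,
one has $t_1=t_0$ and $\alpha=\gamma$ on $[0,t_0]$.
\end{defi}

\section{Minimization of the propagation time}\label{s3}

We begin with Taylor's formula for $L$ at a fixed time.

\begin{lemma}\label{lem:taylor}
Let $B$ be a closed ball in a chart of $N$, and let $R>0$. There are
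constants $a,C>0$ such that
\[
L(t,x+y,v+w)-L(t,x,v)\ \geq\ L_x\cdot y+L_v\cdot w+a|w|^2-C|y|^2
\]
whenever $t\in[0,1]$, $x,x+y\in B$, $0<|v|\leq R$ and $|v+w|\leq R$. Here
$L_x$ and $L_v$ are evaluated at $(t,x,v)$.
\end{lemma}

\begin{proof}
$L_{xx}$, $L_{xv}$ and $L_{vv}$ are positively homogeneous in $v$ of degrees
$2$, $1$ and $0$. So, on $[0,1]\times B\times\{0<|v|\leq R\}$, the first two
have norm at most some $K>0$, and $L_{vv}\geq4a\,\mathrm{Id}$ for some $a>0$.
The function $h(\theta)=L(t,x+\theta y,v+\theta w)$ is $C^1$ on $[0,1]$.
Except for at most one value of $\theta$, where $v+\theta w=0$, it is smooth
and
\[
h''\geq4a|w|^2-2K|y||w|-K|y|^2\geq2a|w|^2-2C|y|^2,
\qquad C:=\frac K2+\frac{K^2}{4a}.
\]
Integrating twice gives $h(1)-h(0)-h'(0)\geq a|w|^2-C|y|^2$.
\end{proof}

\begin{thm}[{\cite[Thm.~4.8]{JPS}}]\label{th:main}
There is $\varepsilon>0$ such that every cone geodesic with initial velocity
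in $\nu(S_0)$ is defined and strictly first-arriving on $[0,\varepsilon]$.
Moreover, $c\geq\varepsilon$ on $\nu(S_0)$.
\end{thm}

\begin{proof}
As $S$ is compact, it suffices to find $\varepsilon$ for the geodesics
starting near a given point of $S$.

\emph{Choice of $\varepsilon$.} Take a chart centered at that point in which
$S$ is a linear subspace $P$, scaled so as to contain the closed balls $B_k$
of center $0$ and radius $k=1,2,3$. Choose $R$ such that $|v|\leq R$
whenever $t\in[0,1]$, $x\in B_3$ and $F(t,x,v)\leq2$. Let $a,C$ be given by
Lem.~\ref{lem:taylor} for $B_3$ and $R$. The vectors of $\nu(S_0)$ over $B_1$
form a compact set on which $dt=1$. Hence, for small $\delta>0$, their
geodesics $(t(\rho),x(\rho))$ are all defined on $[0,\delta]$ and satisfy
there
\[
0\leq t\leq1,\qquad \tfrac12\leq\dot t\leq2,\qquad x\in B_2 .
\]
Fix such a $\delta$ with $R\delta<1$ and $C\delta^2<a$, and put
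$\varepsilon=\delta/2$. Then $t(\delta)\geq\varepsilon$.

\emph{Comparison.} Take one of these geodesics, write
$x(\rho)=\gamma(t(\rho))$, and let $t_0=t(b)\in[0,\varepsilon]$, with
$b\leq\delta$. Suppose that a causal curve $\hat\alpha$ from $S_0$ has
$\alpha(t_1)=\gamma(t_0)$ with $t_1\leq t_0$. Let $\alpha$ be constant on
$[t_1,t_0]$, and put $z(\rho)=\alpha(t(\rho))$ for $\rho\in[0,b]$. Since
$\hat\alpha$ is causal,
\begin{equation}\label{e:causal}
F(t,z,\dot z)\leq\dot t=F(t,x,\dot x)\leq2 .
\end{equation}
Thus $|\dot z|\leq R$ while $z$ is in $B_3$. As $z(b)=x(b)\in B_2$ and
$Rb<1$, the curve $z$, followed backwards from $b$, never leaves $B_3$. So
$y=z-x$ is defined on $[0,b]$, with $y(0)\in P$ and $y(b)=0$. By
\eqref{e:causal}, Lem.~\ref{lem:taylor} and the first equation in
\eqref{e:geod},
\begin{equation}\label{e:key}
0\ \geq\ L(t,z,\dot z)-L(t,x,\dot x)\ \geq\
\frac{d}{d\rho}(L_v\cdot y)+a|\dot y|^2-C|y|^2 .
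\end{equation}
Now $L_v\cdot y$ vanishes at $\rho=b$, and also at $\rho=0$ by orthogonality.
Moreover, $y(b)=0$ and the Cauchy--Schwarz inequality give
$|y(\rho)|^2\leq b\int_0^b|\dot y|^2$. Integrating \eqref{e:key}, we obtain
\[
0\ \geq\ (a-Cb^2)\int_0^b|\dot y|^2\,d\rho .
\]
Since $Cb^2<a$, it follows that $y=0$, that is, $\alpha=\gamma$ on $[0,t_0]$.
As $\gamma'$ never vanishes, $t_1=t_0$. So the geodesic is strictly
first-arriving.

Finally, $(t_0,\gamma(t_0))$ belongs to $J^+(S_0)$, and we have shown that
$(t_1,\gamma(t_0))$ does not for any $t_1<t_0$. Hence
$(t_0,\gamma(t_0))\in\partial J^+(S_0)$ for all $t_0\in[0,\varepsilon]$, and
$c\geq\varepsilon$.
\end{proof}

Halving $\varepsilon$ yields the strict inequality $c>\varepsilon$ written in
\cite{JPS}.

\begin{rem}
At the initial point, the proof only needs $L_v\cdot y\leq0$. So it also
covers the case of wildfires, where the source is a compact domain with
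smooth boundary. In a chart where the domain is a half-space, the inequality
holds for the outward normals. The corresponding geodesics are therefore
strictly first-arriving from the whole domain, for a common time.
\end{rem}

\section{Computation of the wavefront}\label{s4}

To write \eqref{e:geod} in terms of $t$, substitute
$\dot x=\dot t\,\gamma'$. By homogeneity, the first two equations become
$\ddot t\,L_v+\dot t^2(L_v)'=\dot t^2L_x$ and $2\ddot t=-\dot t^2L_t$, with
the derivatives of $L$ now evaluated at $(t,\gamma,\gamma')$. Hence, for
$\hat u=(1,u)$ with $u\in T_sN$, the curve $\gamma=f(\cdot,\hat u)$ solves
\begin{equation}\label{e:ode}
\frac{d}{dt}L_v=L_x+\frac12L_t\,L_v,\qquad \gamma(0)=s,\quad\gamma'(0)=u .
\end{equation}
As $L_{vv}$ is invertible, this determines $\gamma$. It is the system of
\cite[Thm.~4.11]{JPS} in Euler--Lagrange form.

Thm.~\ref{th:main} places these solutions on the wavefront
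$\mathrm{front}(\tau)=\partial J^+(S_0)\cap\{t=\tau\}$ for
$\tau\leq\varepsilon$. In \cite[Prop.~4.4]{JPS}, the converse inclusion comes
from the theory of achronal boundaries. For small times, it also follows from
Thm.~\ref{th:main} and Brouwer's invariance of domain (a continuous injection
between $n$-manifolds without boundary is open).

\begin{cor}
For $0<\tau<\varepsilon$, the map $\hat f(\tau,\cdot)$ is a homeomorphism
from $\nu(S_0)$ onto $\mathrm{front}(\tau)$.
\end{cor}

\begin{proof}
The Legendre map $u\mapsto L_v(0,s,u)$ identifies $\nu:=\nu(S_0)$ with the
bundle of conormal rays of $S$, so $\nu$ is a compact $(n-1)$-manifold. By
Thm.~\ref{th:main}, the continuous map $f$ is injective on
$(0,\varepsilon]\times\nu$ and takes no value in $S$ there. Thus
$O_\tau=f((0,\tau)\times\nu)$ is open. Consider the compact sets
\[
E_\tau=f(\{\tau\}\times\nu),\qquad
D_\tau=f([0,\tau]\times\nu)=S\cup O_\tau\cup E_\tau .
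\]

Given $s\in S$, take a chart in which $S$ is linear, and an open ball $V$
centered at $s$ and disjoint from $E_\tau$. The set
$O_\tau\cap V=D_\tau\cap(V\setminus S)$ is open and closed in
$V\setminus S$. It meets every component of $V\setminus S$: there is only one
if $r\geq2$, and for $r=1$ the two normals at $s$ point to opposite sides.
So $V\subset D_\tau$. Consequently, $S\cup O_\tau$ lies in the interior of
$D_\tau$, and $\partial D_\tau\subset E_\tau$.

By Thm.~\ref{th:main}, no causal curve from $S_0$ reaches $E_\tau$ before
time $\tau$, so none has left $D_\tau$ by that time. Conversely, each point
of $D_\tau$ is reached by time $\tau$. That is,
\[
J^+(S_0)\cap\{t\leq\tau\}\subset\R\times D_\tau,\qquad
[\tau,\infty)\times D_\tau\subset J^+(S_0),
\]
for every $\tau\in(0,\varepsilon)$. If $x\in S\cup O_\tau$, then $x$ is
interior to $D_{\tau'}$ for some $\tau'<\tau$, so $(\tau,x)$ is interior to
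$J^+(S_0)$. If $x\notin D_\tau$, then $x\notin D_{\tau'}$ for some
$\tau'\in(\tau,\varepsilon)$ by compactness, so $(\tau,x)$ is exterior to
$J^+(S_0)$. The remaining points, those of $\{\tau\}\times E_\tau$, lie in
$\partial J^+(S_0)$ by the proof of Thm.~\ref{th:main}. Hence
$\hat f(\tau,\cdot)$ is a continuous bijection from the compact space $\nu$
onto $\mathrm{front}(\tau)$.
\end{proof}

\end{document}
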